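\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amssymb}
\newcommand*{\Otilde}{\widetilde{O}}
\nolinenumbers
\hideLIPIcs

\title{A Simple Deterministic Distance Sensitivity Oracle with Subcubic Preprocessing}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Shortest paths}
\keywords{distance sensitivity oracle, fault tolerance, matrix multiplication}

\begin{document}

\maketitle

\begin{abstract}
We give a short construction of a deterministic data structure that reports shortest paths after the failure of an edge. For directed graphs with integer weights in $[1,M]$, Bil\`o, Choudhary, Cohen, Friedrich, and Schirneck [ICALP 2022] obtained such an oracle with constant query time and $O(Mn^{2.8068})$ preprocessing time. For undirected graphs, their bound is $\Otilde(Mn^{(\omega+6)/3})$.

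We reprove their theorem and show that the smaller bound also holds for directed graphs. The only outside result we need is that Boolean matrix products can be computed with witnesses. The proof does without greedy hitting sets, error-correcting codes, rectangular matrix multiplication, unique shortest paths, and black-box algorithms for all-pairs shortest paths.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Distances in a network change when a link breaks down, and it is wasteful to recompute them after every such event. A \emph{distance sensitivity oracle} (DSO) prepares for all single failures at once. Given two vertices $s,t$ and an edge $e$ of a graph $G$, it returns the distance from $s$ to $t$ in $G-e$. It is \emph{path-reporting} if it can also list a shortest such path in constant time per edge.

The fastest known ways to build a DSO are randomized, and the known deterministic construction with subcubic preprocessing and constant query time imitates the random choices of one of them. This takes a good deal of machinery. We show that three elementary steps suffice instead.

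\begin{itemize}
\item Short replacement paths are grown one edge at a time by Boolean matrix products.
\item Long replacement paths are split where they cross a small distance layer.
\item The query time is made constant by a binary search on arbitrary shortest-path trees.
\end{itemize}

\subsection{Distance Sensitivity Oracles}

Demetrescu et al.~\cite{DTCR08} gave a DSO with constant query time and $\Otilde(n^2)$ space for graphs with $n$ vertices and $m$ edges.\footnote{The notation $\Otilde(\cdot)$ hides factors polylogarithmic in $n$. We write $\omega$ for the exponent of matrix multiplication, with the usual convention that an $n\times n$ product takes $\Otilde(n^\omega)$ operations. For comparison with~\cite{BCCFS22}, numerical values use $\omega<2.37286$~\cite{AV21}.} Bernstein and Karger~\cite{BK09} showed how to build one deterministically in time $\Otilde(mn)$. For integer weights in $[1,M]$, fast matrix multiplication gives subcubic randomized constructions~\cite{CC20,WY13}. Ren~\cite{Ren22} reached constant query time with $O(Mn^{2.7233})$ preprocessing. Gu and Ren~\cite{GR21} lowered this to $O(Mn^{2.5794})$ for distance queries, and Karczmarz and Sankowski~\cite{KS23} to $O(n^{2.529})$ for unweighted graphs.

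Bil\`o et al.~\cite[Theorem~7]{BCCFS22} derandomized Ren's oracle. Their DSO is path-reporting and has constant query time. Its preprocessing takes time $O(Mn^{2.8068})$ on directed graphs and $\Otilde(Mn^{(\omega+6)/3})$ on undirected ones. We know of no later improvement or other proof; see also the recent overview in~\cite{HI26}. We prove the following theorem, which contains both parts of theirs.

\begin{theorem}
\label{thm:main}
Let $G$ be a directed or undirected graph with $n$ vertices and integer edge weights in $[1,M]$. A path-reporting DSO for $G$ with constant query time and $\Otilde(n^2)$ space can be constructed deterministically in time $\Otilde(Mn^{(\omega+6)/3})=O(Mn^{2.7910})$.
\end{theorem}

\subsection{Proof Technique}

Like~\cite{BCCFS22}, we follow the outline of Ren~\cite{Ren22}: build an oracle for small distances, then alternately extend its range and restore constant query time. Each of the three parts becomes simpler, and each is proved here in full.

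\subparagraph{Short Distances.}
The proof in~\cite{BCCFS22} covers all replacement paths of up to $r$ edges by about $r^2$ subgraphs, using the code-based construction of Karthik and Parter~\cite{KP21}. It then runs a derandomized all-pairs algorithm~\cite{SZ99,Zwick02} in each subgraph. (A simpler deterministic covering appeared recently~\cite{BCCCS26}, but it needs the answers to all queries as its input.) We evaluate the familiar last-edge recurrence directly. As in~\cite{DTCR08}, all edges at the same depth of a shortest-path tree are treated together. The main observation is that the failing edge then has to be separated from only \emph{two} other edges, for which two bits of its name suffice.

\subparagraph{Long Distances.}
The central tool of~\cite{BCCFS22} is a hierarchy of greedy hitting sets, each computed from replacement paths between the vertices of an earlier one. We avoid it by using a separate set for every source and failure, namely a smallest distance layer. Without failures, growing short paths by Boolean products and splitting long ones at small layers is the method of Alon, Galil, and Margalit~\cite{AGM97}. Harada and Terao~\cite{HT26} recently used residue classes of layers in place of hitting sets for single-pair replacement paths.

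\subparagraph{Query Time.}
That $\Otilde(n^2)$ queries to a slow oracle determine a fast one is Ren's observation~\cite{Ren22} about the work of Bernstein and Karger~\cite{BK09}. It is a black box in~\cite{BCCFS22}, where it needs derandomized vertex priorities and a consistent system of shortest paths obtained from~\cite{DP09}. Our proof keeps the three-way case distinction of~\cite{DTCR08} and the search over range maxima of~\cite{BK09}. It needs no priorities, and ties between shortest paths may be broken arbitrarily.

\section{Preliminaries}
\label{sec:prelims}

Until the end of \autoref{sec:assembly}, $G=(V,E)$ is a simple directed graph with weights $w\colon E\to\{1,\dots,M\}$. As in~\cite{BCCFS22}, distances fit into machine words of $O(\log n)$ bits. The \emph{length} of a walk is its total weight, and $P[u..v]$ is the part of a path $P$ from $u$ to $v$. A \emph{replacement path} for the query $(s,t,e)$ is a shortest $s$-$t$-path in $G-e$. Its length is $d(s,t,e)$, which is $\infty$ if there is no such path. We allow $e=\bot$ for ``no failure'' and write $d(s,t)=d(s,t,\bot)$.

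Our algorithms represent a walk only by its length, its first edge, and its last edge. Walks thus take constant space and can be concatenated in constant time. An \emph{$r$-truncated DSO} answers $(s,t,e)$ with a replacement path in this representation if $d(s,t,e)\le r$, and with $\infty$ otherwise. An $r$-truncated DSO with $r\ge nM$ and constant query time is a path-reporting DSO: output the first edge $(s,s')$ of the answer and continue with the query $(s',t,e)$.

The answers to the failure-free queries define shortest-path trees. The \emph{out-tree} $T_s$ attaches every $t\ne s$ with $d(s,t)\le r$ by the last edge of the answer to $(s,t,\bot)$. The \emph{in-tree} of $t$ is formed symmetrically from first edges. The \emph{depth} of a vertex is the number of edges between it and the root, so it is at most $r$. One depth-first traversal per tree provides all depths, the representations of all root paths, and constant-time ancestor tests. We can then decide in constant time whether an edge lies on a given root path, and at which position.

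\begin{lemma}[Alon and Naor~\cite{AN96}]
\label{lem:witness}
Given Boolean $n\times n$ matrices $X$ and $Y$, one can compute deterministically in time $\Otilde(n^\omega)$ their Boolean product and, for each of its nonzero entries $(s,t)$, a \emph{witness} $z$ with $X[s,z]=Y[z,t]=1$.
\end{lemma}

\section{Truncated Oracles}
\label{sec:truncated}

In this section, we build an oracle for small distances and show how to extend its range at the cost of slower queries.

\subsection{Short Distances}

\begin{lemma}
\label{lem:short}
For every integer $r\ge1$, an $r$-truncated DSO with constant query time can be built in time $\Otilde(Mr^2n^\omega)$.
\end{lemma}

\begin{proof}
Queries with $s=t$ are answered by the empty path. For $s\ne t$, we have $d(s,t,e)\le\ell$ if and only if
\begin{equation}
\label{eq:last}
\text{there is an edge } (z,t)\ne e \text{ with } d(s,z,e)\le \ell-w(z,t).
\end{equation}
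We work in rounds $\ell=1,\dots,r$, where round $\ell$ settles the queries of distance $\ell$. If a query is still open in round $\ell$, then appending any edge as in~\eqref{eq:last} to the answer to $(s,z,e)$ gives a replacement path. It is therefore enough to find such edges.

We first run all rounds for $e=\bot$. For each weight $c\le M$, round $\ell$ multiplies the indicator matrix of the pairs $(s,z)$ with $d(s,z)\le\ell-c$ by the adjacency matrix of the edges of weight $c$. The witnesses give the required edges, and in the end we have the out-trees $T_s$.

Let $e_i(s,t)$ be the $i$-th edge of the path from $s$ to $t$ in $T_s$, or $\bot$ if there is none. We tabulate the answers to the queries $(s,t,e_i(s,t))$ with $i\le r$. Any other query is answered by the tree path, or by $\infty$ if $t\notin T_s$.

Give the edges distinct names of $O(\log n)$ bits. A \emph{class} consists of all edges whose names have prescribed values at two, possibly equal, positions. There are $O(\log^2n)$ classes. For any edges $f,f'\ne e$, some class contains $e$ but neither $f$ nor $f'$: take a position where $e$ differs from $f$ and one where it differs from $f'$.

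Now run the rounds again. In round $\ell$, for every $i\le r$, weight $c\le M$, and class $F$, let
\[
D[s,z]=\begin{cases} d(s,z,e_i(s,z)) & \text{if } e_i(s,z)\in F,\\ d(s,z) & \text{otherwise.}\end{cases}
\]
Let $X$ indicate the pairs with $D[s,z]\le\ell-c$, which are known from the earlier rounds. Let $Y$ be the adjacency matrix of the edges of weight $c$ outside $F$. Compute $XY$ with witnesses. If the entry $(s,t)$ has a witness $z$, the edge $e=e_i(s,t)$ is in $F$, and $(s,t,e)$ is open, then settle this query with the edge $(z,t)$.

For correctness, fix $e=e_i(s,t)\in F$. Every $z\in T_s$ satisfies
\begin{equation}
\label{eq:D}
d(s,z,e)\le D[s,z],\quad\text{with equality unless } e_i(s,z)\in F\setminus\{e\}.
\end{equation}
This holds by definition if $e_i(s,z)=e$. Otherwise the tree path to $z$ avoids $e$, because $e$ can only be the $i$-th edge of a root path. Then $d(s,z,e)=d(s,z)$, and~\eqref{eq:D} follows again.

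A witness $z$ lies in $T_s$ and has $(z,t)\notin F$, so it satisfies~\eqref{eq:last} by~\eqref{eq:D}. Conversely, let $e=e_i(s,t)$ be an edge and suppose that $(z,t)$ satisfies~\eqref{eq:last}. Take $c=w(z,t)$ and a class $F\ni e$ that excludes $(z,t)$, and also excludes $e_i(s,z)$ unless this is $e$. Then equality holds in~\eqref{eq:D}, so $X[s,z]=Y[z,t]=1$ and the query is settled.

In total, we apply \autoref{lem:witness} $O(Mr^2\log^2n)$ times, each with $O(n^2)$ additional work.
\end{proof}

\subsection{Long Distances}

A path cannot jump over a distance layer of width $M$, and among $k$ such layers one has at most $n/k$ vertices. These vertices serve as split points.

\begin{lemma}
\label{lem:extend}
Let $1\le k\le n$ be an integer. From a $2kM$-truncated DSO with constant query time, one can compute in time $O(kMn^2+n^3/k)$ a \emph{layer table} with the following property. For every $r\ge2kM$, the table turns any $r$-truncated DSO with constant query time, without further preprocessing, into an $(r+kM)$-truncated DSO with query time $O(n/k)$.
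\end{lemma}

\begin{proof}
For a source $s$ and a failure $e$, the table gives a smallest set $Z(s,e)$ among the layers
\[
\{z\in V : jM<d(s,z,e)\le(j+1)M\},\qquad k\le j<2k.
\]
These are disjoint, so $|Z(s,e)|\le n/k$. If $e$ is not in $T_s$, then its failure does not change the layers and we use $Z(s,\bot)$. For each $s$, keep the failure-free layers in doubly linked lists with their sizes. For each edge $e$ of $T_s$, query and relocate the vertices below $e$, copy a smallest layer, and undo the changes. A vertex is below at most $2kM$ edges. The time per source is therefore $O(nkM+n(k+n/k))$, as claimed.

To answer $(s,t,e)$, concatenate the answers to $(s,z,e)$ and $(z,t,e)$ for each $z\in Z(s,e)\cup\{s\}$. Return the shortest result if its length is at most $r+kM$, and $\infty$ otherwise. All results are $s$-$t$-walks in $G-e$. If $d(s,t,e)\le r$, then $z=s$ gives a shortest one. If $r<d(s,t,e)\le r+kM$, let $j$ be the index of the layer $Z(s,e)$, and let $z$ be the first vertex on a replacement path with $d(s,z,e)>jM$. Then $z\in Z(s,e)$. Thus $kM<d(s,z,e)\le r$ and $d(z,t,e)=d(s,t,e)-d(s,z,e)<r$, so the given oracle finds both parts.
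\end{proof}

\section{Constant Query Time}
\label{sec:fast}

Fix an $r$-truncated DSO, and let $\delta(s,t,e)$ be the length of its answer, that is, $d(s,t,e)$ or $\infty$. We will store the best way around a failure through a nearby vertex $x$ before it, and the best way through a nearby vertex $y$ after it. If neither is optimal, a replacement path must skip the whole stretch in between.

\begin{lemma}
\label{lem:skip}
Let $f=(u,v)$ be an edge of a shortest $s$-$t$-path $P$, let $x$ lie on $P[s..u]$, and let $y$ lie on $P[v..t]$.
\begin{enumerate}
\item If $\delta(s,t,f)<d(s,x)+\delta(x,t,f)$, no replacement path for $(s,t,f)$ uses an edge of $P[x..v]$.
\item If $\delta(s,t,f)<\delta(s,y,f)+d(y,t)$, no replacement path for $(s,t,f)$ uses an edge of $P[u..y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are symmetric, so we prove the first. Suppose a replacement path $R$ uses an edge of $P[x..v]$ with tail $z$. Then $P[s..z]$ followed by $R[z..t]$ avoids $f$, passes through $x$, and has length at most $\delta(s,t,f)\le r$. Hence $d(s,x)+\delta(x,t,f)\le\delta(s,t,f)$, a contradiction.
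\end{proof}

\begin{lemma}
\label{lem:fast}
An $r$-truncated DSO with query time $Q$ can be replaced, in time $\Otilde(n^2)\cdot Q$, by an $r$-truncated DSO with constant query time and $\Otilde(n^2)$ space.
\end{lemma}

\begin{proof}
We store the failure-free answers, all in-trees and out-trees, and two further kinds of data.

\emph{Pivots.}
Consider the in-tree of $t$ and an integer $0\le i\le\log_2n$. Divide its vertices into $2^i$ groups by their depth modulo $2^i$, and call the members of a smallest group the \emph{$i$-pivots}. The \emph{window} of an $i$-pivot $x$ consists of the first $2^{i+1}$ edges on its path to $t$, or all of them if there are fewer. Store the answer to $(x,t,f)$ for every $f$ in the window. These are at most $2n$ answers for each $t$ and $i$. A balanced binary tree on each window lets us maximize $\delta(x,t,f)$ over any range of its edges in time $O(\log n)$.

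Every vertex $s$ also stores the first $i$-pivot $x$ on its path to $t$, if there is one. If $e$ is the $a$-th edge of this path and $i=\lfloor\log_2a\rfloor$, then the first $2^i$ vertices of the path cover all residues. So $x$ exists, precedes $e$, and has $e$ in its window. The out-trees are treated symmetrically, with windows again pointing toward the root.

\emph{Bypasses.}
Let $d(s,t)\le r$, and let $P$ and $P'$ be the $s$-$t$-paths in the in-tree of $t$ and in the out-tree of $s$, respectively. For every pair $(i,j)$, let $x$ be the first $i$-pivot of the in-tree on $P$, and let $y$ be the last $j$-pivot of the out-tree on $P'$. Skip the pair if one of them does not exist. Let $f_1,\dots,f_h$ be the edges in the window of $x$ whose heads have distance at most $d(s,y)$ from $s$. They form a prefix of the window, so $h$ is found by binary search. Put
\[
A(f)=d(s,x)+\delta(x,t,f),
\]
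and let $g_q$ be the first edge that maximizes $A$ among $f_q,\dots,f_h$. Call an index $1\le q\le h$ \emph{good} if $\delta(s,t,g_q)<A(g_q)$, and \emph{bad} otherwise. Declare $0$ good and $h+1$ bad. Bisection, keeping a good left end and a bad right end, finds a good $q$ such that $q+1$ is bad. This needs no monotonicity and takes $O(\log n)$ queries and range maximizations. Store $q$ and, if $q\ge1$, the answer $R$ to $(s,t,g_q)$. By \autoref{lem:skip}, the \emph{bypass} $R$ avoids $f_1,\dots,f_q$.

There are $O(n^2\log^2n)$ tuples $(s,t,i,j)$, which gives the bounds on time and space.

\emph{Queries.}
Given $(s,t,e)$, return $\infty$ if $d(s,t)>r$. If $P$ or $P'$ avoids $e$, return that path. Otherwise, let $e$ be the $a$-th edge of $P$ and the $b$-th edge from the end of $P'$. Look up $i=\lfloor\log_2a\rfloor$, $j=\lfloor\log_2b\rfloor$, and the data for $(s,t,i,j)$. The edge $e$ is in the windows of both $x$ and $y$. In particular, $e=f_p$ for some $p\le h$, which we read off the depths. There are up to three candidates:
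\begin{enumerate}
\item a shortest $s$-$x$-path followed by the answer to $(x,t,e)$;
\item the answer to $(s,y,e)$ followed by a shortest $y$-$t$-path;
\item the bypass $R$, provided that $p\le q$.
\end{enumerate}
Return the shortest candidate if its length is at most $r$, and $\infty$ otherwise. This takes constant time.

\emph{Correctness.}
A shortest $s$-$x$-path avoids $e$ because the head of $e$ is farther from $s$ than $x$ is, and symmetrically for $y$. So every finite candidate is an $s$-$t$-walk in $G-e$. It remains to consider the case that $\delta(s,t,e)$ is finite and smaller than the lengths of the first two candidates. We claim that then
\begin{equation}
\label{eq:max}
\delta(s,t,f)\le\delta(s,t,e)\quad\text{for all } f\in\{f_1,\dots,f_h\}.
\end{equation}
If $f$ is not on $P'$, this holds since $\delta(s,t,f)=d(s,t)$. If $f$ is one of $f_1,\dots,f_p$, then a replacement path for $(s,t,e)$ avoids $f$ by the first part of \autoref{lem:skip}, applied to $P$. In the remaining case, $f$ is on $P'$, and its distance from $s$ places it between $e$ and $y$. The replacement path then avoids $f$ by the second part, applied to $P'$. This proves~\eqref{eq:max}.

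Every index $1\le q'\le p$ is good, because
\[
\delta(s,t,g_{q'})\le\delta(s,t,e)<A(e)\le A(g_{q'}).
\]
Since $q+1$ is bad, we get $p\le q$. So $R$ is a candidate, and by~\eqref{eq:max} its length is at most $\delta(s,t,e)$.
\end{proof}

\section{Assembling the Oracle}
\label{sec:assembly}

It remains to choose the distance at which we switch from matrix products to layers.

\begin{proof}[Proof of \autoref{thm:main}]
Let $\rho=n^{1-\omega/3}$ and $\tau=Mn^{(\omega+6)/3}$, so that $\tau=M\rho^2n^\omega=Mn^3/\rho$. We may assume $n\ge8$. If $M>\rho$, then $\tau>n^3$. In this case the theorem is already known from~\cite{BK09}, and \autoref{app:large} derives it from \autoref{lem:fast}. So let $M\le\rho$.

Start with $k=\lceil\rho/M\rceil$. Since $2kM\le4\rho$, \autoref{lem:short} builds a $2kM$-truncated DSO in time $\Otilde(\tau)$. Given the layer table for $k$, a \emph{step} applies \autoref{lem:extend} and then \autoref{lem:fast}. It increases the range by $kM$, restores constant query time, and takes time $\Otilde(n^3/k)$. While $k<n^{2/3}$, compute the layer table, take two steps, and double $k$. The range is then again $2kM$. Once $k\ge n^{2/3}$, compute one more layer table and take $\lceil n/k\rceil$ steps with it. The range now exceeds $nM$, so we have a path-reporting DSO.

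There are $O(\log n)$ values of $k$, all between $\rho/M$ and $2n^{2/3}$. The layer tables and the steps inside the loop thus take time $\Otilde(Mn^{8/3}+Mn^3/\rho)$. The final steps take time $\Otilde(n^4/k^2)=\Otilde(n^{8/3})$. As $\omega\ge2$, the total is $\Otilde(\tau)$. Only the last oracle is kept, and it has size $\Otilde(n^2)$.

If $G$ is undirected, replace every edge by two opposite directed edges. For a query $(s,t,\{u,v\})$ with $d(s,u)\le d(s,v)$, let only $(u,v)$ fail. A replacement path cannot use $(v,u)$ either. If it did, its prefix up to $u$ would be longer than $d(s,v)\ge d(s,u)$, although a shortest $s$-$u$-path avoids $(u,v)$. It is therefore also a replacement path in the undirected graph.
\end{proof}

\appendix

\section{Omitted Case of \autoref{sec:assembly}: Large Weights}
\label{app:large}

For $M>\rho$, it suffices to build the oracle in time $\Otilde(n^3)$. We do so with \autoref{lem:fast} alone, which makes the proof of \autoref{thm:main} independent of~\cite{BK09}.

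For every vertex $u$ and every integer $0\le j\le\log_2M$, add a vertex $u_j$ and an edge $(u,u_j)$ of weight $2^j$. Replace each original edge $(u,v)$ of weight $c\in[2^j,2^{j+1})$ by an edge $(u_j,v)$ of weight $2c-2^j$, which fails whenever $(u,v)$ does. The new graph has $\Otilde(n)$ vertices. Its paths between original vertices correspond to those of $G$, with all lengths doubled. Every edge is incident to a new vertex, and the weights at a new vertex differ by a factor of at most $3$. Hence an edge that is neither the first nor the last on a path carries at most $3/4$ of the length of that path.

Consider a replacement path of length $L\le8r/7$. If it has a vertex whose distance from the start lies in $[L/8,7L/8]$, it splits into two parts of length at most $r$. Otherwise one of its edges has weight greater than $3L/4$. This edge is the first or the last, and the rest of the path has length at most $r$. In both cases, the path consists of two parts, each of which is a single edge or has length at most $r$.

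Given an $r$-truncated DSO with constant query time, we therefore try every vertex as the split point. For each of the two parts, we take the shorter of the oracle's answer and the direct edge, if that exists and has not failed. Returning the best result of length at most $8r/7$ gives an $(8r/7)$-truncated DSO with query time $\Otilde(n)$. \autoref{lem:fast} restores constant query time in time $\Otilde(n^3)$. Starting from the trivial oracle for $r=1/2$, the range exceeds all finite distances after $O(\log(nM))=O(\log n)$ repetitions.

\end{document}
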